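\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\DD}{\mathbb D}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\d}{\,\mathrm d}

\title[Boundary value problems with an anti-symmetric part in BMO]{The Dirichlet and regularity problems for parabolic operators with an anti-symmetric part in BMO}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35K10, 35K20; Secondary: 42B25, 42B37}
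\keywords{Parabolic measure, Dirichlet problem, regularity problem, BMO, divergence-free drift, Kato square root estimate.}

\begin{document}
\begin{abstract}
We solve the $L^p$ Dirichlet and regularity problems in the upper half-space for parabolic operators whose real coefficients depend measurably on time and on the tangential variables, and whose anti-symmetric part is in $\BMO$. In particular, parabolic measure belongs to $A_\infty$. The $\BMO$ condition is only needed on average in time. For steady shear flows it is also necessary.
\end{abstract}
\maketitle

\section{Introduction and the main results}

Let $n\ge1$. In the upper half-space $\R^{n+2}_+=\{(\lambda,x,t):\lambda>0,\ x\in\R^n,\ t\in\R\}$ we study boundary value problems for
\begin{equation}\label{op}
\cH:=\partial_t-\div(A(x,t)\nabla),\qquad\nabla:=\nabla_{\lambda,x}.
\end{equation}
The matrix $A$ is real, measurable, and independent of the transversal variable $\lambda$. We write
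\begin{equation}
A(x,t)=S(x,t)+D(x,t),
\end{equation}
where $S$ is symmetric, bounded and elliptic, and $D$ is anti-symmetric and possibly unbounded. The model assumption is $D\in L^\infty(\R,\BMO(\R^n))$. Our actual hypotheses, which are weaker, are \eqref{ellip} and \eqref{bmo} below.

The term $-\div(D\nabla u)$ is a drift ${\bf b}\cdot\nabla u$ with $\div{\bf b}=0$. Thus \eqref{op} describes diffusion in an incompressible flow, and the model assumption places the velocity in the critical space $L^\infty(\BMO^{-1})$. For such drifts the Harnack inequality was proved in \cite{SSSZ} and Aronson's bounds in \cite{QX}.

For elliptic operators with real, bounded, transversally independent coefficients, the $A_\infty$ property of elliptic measure was proved in \cite{KKPT} in the plane and in \cite{HKMP1} in all dimensions. The regularity problem was solved in \cite{HKMP2}. The higher dimensional results rest on the solution of the Kato problem \cite{AHLMcT}. For $D\in\BMO$, the elliptic Kato, Dirichlet and regularity problems were solved in \cite{EH}, \cite{HLMP} and, very recently, \cite{PPU}. For parabolic operators with bounded time-dependent coefficients the three problems were solved in \cite{AEN}, \cite{AEN1} and \cite{DPU}.

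For parabolic operators with $D\in L^\infty(\R,\BMO(\R^n))$, Ataei and Nystr\"om \cite{AN} solved the Kato problem. They present their theorem as a step towards the $L^p$ theory of boundary value problems, and they single out the extension of \cite{AEN1} as their goal. To our knowledge this has remained open. Here we solve both the Dirichlet problem and the regularity problem.

\subsection{Statement of our main results}
Let $f\in C_0(\R^{n+1})$, the continuous functions with compact support. There is a unique bounded solution $u_f$ of $\cH u=0$ with boundary values $f$, see Lemma \ref{cdp}. The formula $u_f(P)=\iint f\d\omega^P$ defines parabolic measure. With $\Delta_r(z)$ the parabolic cube of size $r$ centered at $z=(x,t)$, we set
\[
N_*u(z):=\sup_{r>0}\sup_{(r,2r)\times\Delta_r(z)}|u|,\qquad
\widetilde N_*(\nabla u)(z):=\sup_{r>0}\Big(\fint_{(r,2r)\times\Delta_r(z)}|\nabla u|^2\Big)^{1/2}.
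\]
Let $\DD:=(\nabla_x,D_t^{1/2})$, where $D_t^{1/2}$ has symbol $|\tau|^{1/2}$. Solvability of the Dirichlet and regularity problems in $L^p$ means that
\begin{align*}
(D)_p&\qquad\|N_*u_f\|_p\le C\|f\|_p&&(f\in C_0(\R^{n+1})),\\
(R)_p&\qquad\|\widetilde N_*(\nabla u_f)\|_p\le C\|\DD f\|_p&&(f\in C_0^\infty(\R^{n+1})).
\end{align*}
By density, $(D)_p$ gives for every $f\in L^p$ a solution that converges non-tangentially to $f$ almost everywhere.

\begin{thm}\label{thmD}
Assume that $A=S+D$ satisfies \eqref{ellip} and \eqref{bmo}. There is $p_0\in[2,\infty)$, depending only on the structural constants, with the following property. Let $\Delta_0=\Delta_R(x_0,t_0)$ and let $\omega$ be parabolic measure with pole $(10R,x_0,t_0+100R^2)$. Then $\omega$ has a density $k$ with respect to $\d x\d t$, $\omega(\Delta_0)\gtrsim1$, and
\begin{equation}\label{RH}
\Big(\fint_\Delta k^{p_0'}\Big)^{1/p_0'}\lesssim\fint_\Delta k\qquad\text{for all parabolic cubes }\Delta\subset\Delta_0.
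\end{equation}
Thus $\omega\in A_\infty(\Delta_0)$. Moreover, $(D)_p$ holds for $p_0<p<\infty$. After reversing time, the same statements hold for $\cH^*$.
\end{thm}

\begin{thm}\label{thmR}
Assume \eqref{ellip} and \eqref{bmo}, and let $1<p\le2$. If $(D)_{p'}$ holds for $\cH^*$, then $(R)_p$ holds for $\cH$. In particular, $(R)_p$ holds for $1<p<p_0'$, with a constant depending only on $p$ and the structural constants.
\end{thm}

Condition \eqref{bmo} controls the spatial oscillation of $D$ only on average in time. Besides $L^\infty(\R,\BMO(\R^n))$ it covers the parabolic space $\BMO(\R^{n+1})$, and all divergence-free drifts ${\bf b}(x,t)$ in the critical classes $L^r_tL^s_x$, $2/r+n/s=1$, $2<r<\infty$. No smallness is required. The next result shows that $\BMO$ cannot be replaced by a larger space, already for the heat operator with a steady shear flow.

\begin{thm}\label{thmS}
Let $\cH=\partial_t-\Delta_{\lambda,x}+b(x)\partial_\lambda$, where $b$ and all its derivatives are bounded, and let $u_f$ be the bounded solution that vanishes before the support of $f$ (after it, for $\cH^*$). If $(D)_p$ holds for $\cH$ and $\cH^*$ with constant $K$, then $b=\div_x\mathbf c$ with $\|\mathbf c\|_{\BMO}\le C(n,p,K)$. Conversely, if $b=\div_x\mathbf c$ with $\mathbf c\in\BMO$, then $(D)_p$ holds for $\cH$ and $\cH^*$, with $p$ and $K$ depending only on $n$ and $\|\mathbf c\|_{\BMO}$.
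\end{thm}

The exponent $p_0$ has to depend on the coefficients \cite{KKPT}, and $(D)_2$ can fail even for smooth symmetric $A(x,t)$ \cite{N}. No such result should be expected for the Neumann problem: for $n\ge2$ its elliptic version can fail for every $p$, with $S=I$ and $D$ bounded \cite{M}. We do not pursue the duality in Theorem \ref{thmR} for $p>2$, or its converse, both of which are known in the settings of \cite{DPU,PPU}.

\subsection{The proofs of Theorems \ref{thmD} and \ref{thmR}}
Both theorems follow from one construction. Let $H$ be the tangential part of $\cH$. Given a source $\beta=\beta(x,t)$, we find a function $Z$ that vanishes on the boundary and solves $\cH Z=\beta$ up to errors controlled by square functions (Proposition \ref{main}). Applied to $\cH^*$ with $\beta=-\cH^*\lambda$, this gives an approximate Green function $\lambda+Z\sim\lambda$. Applied with $\beta=Hf$, it gives an approximate solution $f-Z$ of the regularity problem.

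The first approximation $V$ to $Z$ comes from the semigroup of $H$. It leaves an error $\kappa\,\partial_\lambda V$, where $\kappa$ is the divergence of a row of $A$. We cancel this error by adding $\varphi\,\partial_\lambda V$, where $\varphi$ is a corrector for the \emph{adjoint} operator $H^*$. The reason for this choice is the identity
\begin{equation}\label{key}
H(\varphi\theta)=\varphi H\theta-\theta H^*\varphi-2\div_x(\theta S_\parallel\nabla_x\varphi),
\end{equation}
whose last term contains only the symmetric part of the matrix. As a result we need no changes of variables, no div-curl lemma, and no higher integrability of gradients.

Correcting $\lambda$ by a solution of a tangential problem is an idea from \cite{HKMP1}, and the term $\varphi\,\partial_\lambda V$ is modeled on two-scale expansions in homogenization. The square function estimates that we need are of Kato type. Since \eqref{bmo} is weaker than the hypothesis in \cite{AN}, we prove them directly, combining the $T(b)$ argument of \cite{AHLMcT} with affine approximation as in \cite{Do}. That Carleson measure estimates imply $A_\infty$ is known for bounded coefficients \cite{KKiPT,DPP}. Our proof of this step adapts \cite{FS} and \cite{GMT}. The duality argument for the regularity problem goes back to \cite{KP}, and is also used in \cite{DPU,PPU}.

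\subsection{Organization of the paper}
Section \ref{prel} contains the local theory and the reduction to smooth coefficients. Section \ref{LP} collects tools from harmonic analysis. The Kato type estimates are proved in Section \ref{kato}, and $Z$ is constructed in Section \ref{corr}. Section \ref{sq} gives a square function estimate for solutions. The three theorems are proved in Sections \ref{pfD}, \ref{pfR} and \ref{pfS}.

\section{Preliminaries}\label{prel}

\subsection{Notation}
We write $X=(\lambda,x)$ and $z=(x,t)$, and $\|(x,t)\|:=\max\{|x|,|t|^{1/2}\}$. The parabolic cube $\Delta=\Delta_r(z)=Q\times I$ is the product of a half-open cube $Q$ of side $r$ and a half-open interval $I$ of length $r^2$, centered at $x$ and $t$. We put $\ell(\Delta):=r$ and $K\Delta:=\Delta_{Kr}(z)$. Parabolic cubes in $\R^{n+2}$ are defined in the same way. We also set
\[
T_r(z):=(0,r)\times\Delta_r(z),\qquad Y_r^\pm(z):=(r,x,t\pm r^2).
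\]
The index $0$ refers to $\lambda$, and $A_\parallel=(A_{ij})_{i,j=1}^n$ is the tangential block. We let
\[
H:=\partial_t-\div_x(A_\parallel\nabla_x),\qquad H^*:=-\partial_t-\div_x(A_\parallel^T\nabla_x).
\]

\subsection{Assumptions on the coefficients}
For some $c_1,c_2\in(0,\infty)$ we assume
\begin{equation}\label{ellip}
S=S^T,\qquad c_1|\xi|^2\le S(x,t)\xi\cdot\xi\le c_2|\xi|^2\qquad(\xi\in\R^{n+1}).
\end{equation}
Fix finite exponents $q_1,q_2>0$ with $(n+1)/q_1+2/q_2<1$, and write $D_Q(t):=\fint_QD(x,t)\d x$. We assume that $D=-D^T\in L^2_\loc(\R^{n+1})$ and
\begin{equation}\label{bmo}
[D]:=\sup_{\Delta=Q\times I}\bigg(\fint_I\Big(\fint_Q|D(x,t)-D_Q(t)|^{q_1}\d x\Big)^{q_2/q_1}\d t\bigg)^{1/q_2}\le c_3.
\end{equation}
Subtracting a function of $t$ from $D$ does not change $\cH$, so local integrability is only a normalization.

By the John--Nirenberg inequality, \eqref{bmo} holds for $D\in L^\infty(\R,\BMO(\R^n))$ and for $D\in\BMO(\R^{n+1})$. If ${\bf b}\in L^r_tL^s_x$ is as in the introduction, then ${\bf b}$ has a stream matrix with $\nabla_xD\in L^r_tL^s_x$. Morrey's inequality then gives \eqref{bmo} with $q_2=r$ and $q_1$ large.

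In any estimate on a region of size $r$ we may replace $A$ by $\widetilde A:=A-D_Q(t)$, where $Q$ is a suitable cube of side comparable to $r$. The $L^q$ average of $\widetilde A$ over the region is then bounded, where $q:=\min\{q_1,q_2\}>2$.

Our class is invariant under translations, parabolic dilations and $A(x,t)\mapsto A^T(x,-t)$. Hence every statement has an adjoint version. Local statements also apply to $H$, by considering the matrix $\operatorname{diag}(1,A_\parallel)$.

\subsection{Convention concerning constants}
The structural constants are $n$, $c_1$, $c_2$, $c_3$, $q_1$, $q_2$. Implicit constants in $\lesssim$, $\gtrsim$ and $\sim$ depend only on these, on Lebesgue exponents, and on fixed auxiliary functions, unless we say otherwise.

\subsection{Weak solutions}
A solution in an open subset of $\R^{n+2}$ is a continuous real function $u$, with $\nabla u\in L^2_\loc$, such that $\cH u=0$ in the sense of distributions. Since $A\nabla u$ need not be in $L^2_\loc$, the chain rule requires a proof. We use a commutator argument in the spirit of \cite{DL}.

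\begin{lem}\label{chain}
If $u$ is a solution and $\Phi\in C^2(\R)$, then $\cH\Phi(u)=-\Phi''(u)S\nabla u\cdot\nabla u$.
\end{lem}
\begin{proof}
Let the subscript $\eps$ denote mollification in $X$. Then
\[
\partial_t\Phi(u_\eps)=\div\big(\Phi'(u_\eps)(A\nabla u)_\eps\big)-\Phi''(u_\eps)(A\nabla u)_\eps\cdot\nabla u_\eps.
\]
It suffices to show that $(D\nabla u)_\eps\cdot\nabla u_\eps\to0$ in $L^1_\loc$. By anti-symmetry this function equals $r_\eps(\nabla u)\cdot\nabla u_\eps$, where $r_\eps(G):=(DG)_\eps-D_\eps G_\eps$.

Let $C$ be a parabolic cube of size $\eps$ and $C':=4C$. Subtracting $D_Q(t)$ from $D$ does not change $r_\eps$, so $\fint_C|r_\eps(G)|\lesssim(\fint_{C'}|G|^2)^{1/2}$. Integrating $\partial_t\nabla u_\eps=\nabla\div(\widetilde A\nabla u)_\eps$ in time gives $\sup_C|\nabla u_\eps|\lesssim(\fint_{C'}|\nabla u|^2)^{1/2}$. Summing over $C$, we obtain
\[
\|r_\eps(G)\cdot\nabla u_\eps\|_{L^1(K)}\lesssim\|G\|_{L^2(K')}\|\nabla u\|_{L^2(K')}
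\]
for $K$ compact, $K'$ a compact neighborhood of $K$, and $\eps$ small. If $G$ is continuous, then $r_\eps(G)\to0$ in $L^2_\loc$. We conclude by approximating $\nabla u$ in $L^2(K')$ by continuous fields.
\end{proof}

We call a continuous $u$ with $\nabla u\in L^2_\loc$ a subsolution if $\cH\Phi(u)\le-\Phi''(u)S\nabla u\cdot\nabla u$ for all non-decreasing $\Phi\in C^2$. We call $u$ a supersolution if $-u$ is a subsolution. By Lemma \ref{chain}, a convex $C^2$ function of a solution is a subsolution.

\begin{lem}\label{moser}
Let $u\ge0$ in a parabolic cube $C$. Let $C^\pm$ be subcubes at positive distance from the parabolic boundary of $C$, with $C^-$ strictly earlier than $C^+$. With constants that also depend on the relative position of the cubes:
\begin{enumerate}
\item[(i)] if $u$ is a subsolution, then $\sup_{C^+}u\lesssim(\fint_Cu^p)^{1/p}$ for every $p>0$;
\item[(ii)] if $u$ is a supersolution, then $(\fint_{C^-}u^p)^{1/p}\lesssim\inf_{C^+}u$ for some structural $p>0$.
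\end{enumerate}
\end{lem}
\begin{proof}
We follow Moser's proof \cite{Mo}, \cite[Ch.~5]{SC}, treating $D$ as in \cite{SSSZ}. That proof uses the equation only through an energy inequality and a logarithmic inequality, and we verify both. Scale $C$ to unit size, replace $A$ by $\widetilde A$, and add a small constant to $u$.

Let $w=u^{p/2}$, with $p\ge2$ in (i), and with $p<0$ or $0<p\le1/2$ in (ii). Then $\pm\cH(w^2)+2S\nabla w\cdot\nabla w\le0$. The minus sign occurs only for $0<p\le1/2$, where the cut-off in time is reversed as usual. Let $0\le\zeta\le1$ be a cut-off, $K:=1+\|\nabla\zeta\|_\infty+\|\partial_t\zeta\|_\infty^{1/2}$, and $\|g\|_V^2:=\sup_t\int g^2\d X+\iiint|\nabla g|^2$. Testing with $\zeta^{2m}$ and using H\"older's inequality,
\[
\|w\zeta^m\|_V^2\lesssim K^2\iiint|\widetilde A|^2(w\zeta^{m-1})^2\lesssim K^2\|w\zeta^{m-1}\|^2_{L^{r_2}_tL^{r_1}_X},\qquad\frac1{r_i}=\frac12-\frac1{q_i}.
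\]
We have $(n+1)/r_1+2/r_2>(n+1)/2$. Hence Sobolev's and H\"older's inequalities give
\[
\|w\zeta^{m-1}\|_{L^{r_2}_tL^{r_1}_X}\lesssim\|w\zeta^m\|_V^{1-1/m}\|w\|_{L^2(\{\zeta>0\})}^{1/m}
\]
if $m$ is a large structural constant. Thus $\|w\zeta^m\|_V^2\lesssim K^{2m}\iiint_{\{\zeta>0\}}w^2$, uniformly in $p$. This is the energy inequality. The power of $K$ plays no role in the iteration.

For a supersolution and a cut-off $\zeta=\zeta(X)$ we have
\[
\frac{\d}{\d t}\int\zeta^2\log u\d X\ge\frac{c_1}2\int\zeta^2|\nabla\log u|^2\d X-C\int|\widetilde A|^2|\nabla\zeta|^2\d X.
\]
The last term is a function of $t$ with bounded integral. Moser's logarithmic estimate follows on adding its primitive, in place of a multiple of $t$, to the weighted mean of $\log u$.
\end{proof}

Lemma \ref{moser} yields Harnack's inequality and interior H\"older estimates. If $\cH v=h+\div G$ in $2C$, where $C$ has size $r$, then we have Caccioppoli's inequality
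\begin{equation}\label{cacc}
\fint_C|\nabla v|^2\lesssim r^{-2}\sup_{2C}v^2+r^2\sup_{2C}h^2+\fint_{2C}|G|^2.
\end{equation}
If $h=0$, then also
\begin{equation}\label{sup}
\sup_C|v|\lesssim\Big(\fint_{2C}v^2\Big)^{1/2}+r\sup_{2C}|G|.
\end{equation}
We use non-zero $h$ or $G$ only for smooth data and coefficients. To get \eqref{sup}, subtract the solution with zero data on the parabolic boundary of $2C$. It is $O(r\sup|G|)$ by the classical maximum estimate \cite[Ch.~III, \S7]{LSU}, in whose proof $D$ cancels.

\begin{lem}\label{bdry}
Let $u$ be a bounded solution in $T_{2r}=T_{2r}(z)$ that vanishes continuously on $\Delta_{2r}(z)$. Then, for a structural $\alpha>0$,
\begin{enumerate}
\item[(i)] $|u|\lesssim(\lambda/r)^\alpha\sup_{T_{2r}}|u|$ in $T_r$;
\item[(ii)] $\fint_{T_r}|\nabla u|^2\lesssim r^{-2}\sup_{T_{2r}}u^2$;
\item[(iii)] if $u\ge0$, then $\sup_{T_r}u\lesssim u(Y_r^+(z))$.
\end{enumerate}
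\end{lem}
\begin{proof}
If $\Phi\ge0$ is convex and vanishes near $0$, then $\Phi(u)$, extended by zero to $\lambda\le0$, is a subsolution. We let $\Phi(s)$ tend to $s_\pm$. Lemma \ref{moser} (ii), applied to $\sup\Phi(u)-\Phi(u)$ and iterated, gives (i). The energy inequality gives (ii). In (iii), Harnack chains give $u\lesssim(r/\lambda)^\nu u(Y_r^+(z))$ in $T_{6r/5}$, for a structural $\nu$. Now use Lemma \ref{moser} (i) with $p<1/\nu$.
\end{proof}

\subsection{Parabolic measure and smooth coefficients}
We say that $A$ is \emph{smooth} if it is $C^\infty$ and if $S$, $\nabla_xD$ and all their derivatives are bounded. Then the classical theory applies to $\cH$ and $H$. Let $A_j$ be the mollification of $A$ in $(x,t)$ at scale $1/j$. It is smooth, it satisfies \eqref{ellip} and \eqref{bmo} with the same constants, and $A_j\to A$ in $L^2_\loc$.

\begin{lem}\label{cdp}
For $f\in C_0(\R^{n+1})$ there is a unique bounded solution $u_f$ in $\R^{n+2}_+$ that is continuous up to the boundary and equals $f$ there. The solutions $u_{f,j}$ associated with $A_j$ converge to $u_f$ locally uniformly in $\overline{\R^{n+2}_+}$, and their gradients converge weakly in $L^2_\loc$.
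\end{lem}
\begin{proof}
Uniqueness follows from Lemma \ref{bdry} (i) as $r\to\infty$. We have $|u_{f,j}|\le\|f\|_\infty$. These functions are equicontinuous in the interior by the H\"older estimate. They are equicontinuous at a boundary point $z$ by the proof of Lemma \ref{bdry} (i), applied to $\Phi(u_{f,j}-f(z))$ with $\Phi=0$ on a small interval around $0$. By \eqref{cacc} we can pass to the limit in the equation along a subsequence. By uniqueness the full sequence converges.
\end{proof}

Applying Lemma \ref{bdry} (i) to $1-u_f$, and then Harnack's inequality, we get
\begin{equation}\label{nondeg}
\omega^{Y_r^+(z)}(\Delta_r(z))\gtrsim1.
\end{equation}
For smooth $A$ we let $\Gamma$ be the fundamental solution and $G$ the Green function of the half-space.

\begin{lem}\label{ker}
Let $A$ be smooth.
\begin{enumerate}
\item[(i)] If $u$ is a solution in $B(X,R)\times(s,s+r^2]$, with $|u|\le1$ and $u(\cdot,s)=0$, then $|u(X,t)|\lesssim e^{-cR/r}$ for $s<t\le s+r^2$.
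\item[(ii)] $0\le G\le\Gamma$ and $\Gamma(X,t;Y,t-r^2)\lesssim r^{-n-1}e^{-c|X-Y|/r}$. The fundamental solution of $H$ satisfies this bound with $r^{-n}$ in place of $r^{-n-1}$.
\item[(iii)] There is a structural $\eps>0$ such that, if $B(X,R)\subset\{\lambda>0\}$, then $G(X,t;Y,t-\eps R^2)\gtrsim R^{-n-1}$ for some $Y\in B(X,R/2)$.
\end{enumerate}
\end{lem}
\begin{proof}
Extend $u$ by zero to earlier times. By the H\"older estimate, if $K$ is large, then $|u(X',t)|$ is at most half the supremum of $|u|$ over $B(X',Kr)\times(s,t]$. Iteration gives (i). By (i), $\int_{|Y-X|>R}\Gamma(X,t;Y,t-r^2)\d Y\lesssim e^{-cR/r}$. Lemma \ref{moser} (i) for the adjoint equation, with $p=1$, turns this into (ii). For (iii), apply (i) to $1-\int_{B(X,R/2)}G(\cdot\,;Y,t-\eps R^2)\d Y$.
\end{proof}

\section{Maximal functions and Littlewood--Paley theory}\label{LP}

Let $\cM$ be the parabolic maximal operator on $\R^{n+1}$. For a dyadic parabolic cube $\Delta$ of size $\ell=\ell(\Delta)$, let $\cW_\Delta:=[\ell,2\ell]\times\overline\Delta$, and let $[g]_{p,\Delta}$ be the $L^p$ average of $g$ over $\cW_\Delta$. We fix a partition of unity $\{\psi_\Delta\}$ of $\R^{n+2}_+$, with $\psi_\Delta\ge0$ supported in a small enlargement of $\cW_\Delta$ and $\ell|\nabla\psi_\Delta|+\ell^2|\partial_t\psi_\Delta|\lesssim1$.

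For a non-negative sequence $a=(a_\Delta)$, indexed by dyadic cubes, we set
\[
\cA(a):=\Big(\sum_\Delta a_\Delta^21_\Delta\Big)^{1/2},\qquad\cN(a):=\sup_\Delta a_\Delta1_\Delta,\qquad\Sigma(a):=\sum_\Delta a_\Delta1_\Delta,
\]
\[
\mathcal C(a)(z):=\sup_{\Delta\ni z}\Big(\frac1{|\Delta|}\sum_{\Delta'\subset\Delta}a_{\Delta'}^2|\Delta'|\Big)^{1/2}.
\]
We say that $a$ is \emph{Carleson} if $\mathcal C(a)\lesssim1$. Two dyadic cubes are \emph{neighbors} if their sizes are comparable and their distance is at most a fixed multiple of their size. We let $a^*_\Delta$ be the maximum of $a$ over the neighbors of $\Delta$. The constants in this definition may increase finitely many times during a proof.

We use the following standard facts, in which $1<p<\infty$; see \cite{CMS,CV,St}.
\begin{enumerate}
\item[(T1)] Replacing $a$ by $a^*$ increases the $L^p$ norms of $\cA(a)$, $\cN(a)$, $\Sigma(a)$, and the Carleson constant, by at most a bounded factor. Also $\|N_*u\|_p\sim\|\cN([u]_\infty)\|_p$ and $\|\widetilde N_*(\nabla u)\|_p\sim\|\cN([\nabla u]_2)\|_p$.
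\item[(T2)] If $\mu$ is Carleson, then $\|\cA(\mu a)\|_p\lesssim\|\cN(a)\|_p$.
\item[(T3)] If $p>2$, then $\|\cA(a)\|_p\lesssim\|\mathcal C(a)\|_p$.
\item[(T4)] If every dyadic $\Delta$ has a subset of measure $\gtrsim|\Delta|$ on which $\sum_{\Delta'\subset\Delta}a_{\Delta'}^21_{\Delta'}\lesssim1$, then $a$ is Carleson.
\end{enumerate}

Let $\cP_k$ be a parabolic approximation of the identity at scale $2^{-k}$, whose symbol is smooth, compactly supported and equal to $1$ near the origin. Let $\Lambda_j:=\cP_{j+1}-\cP_j$, and let $\mathbb E_k$ be averaging over dyadic cubes of size $2^{-k}$. We recall the standard estimate (compare \cite[Lem.~3.4]{AN})
\begin{equation}\label{EP}
\sum_k\|(\mathbb E_k-\cP_k)g\|_2^2\lesssim\|g\|_2^2.
\end{equation}
For $f\in C_0^\infty(\R^{n+1})$ we define
\[
\delta_k:=\sum_j2^{-|j-k|}\cM(2^j\Lambda_jf),\qquad\delta:=\Big(\sum_k\delta_k^2\Big)^{1/2}.
\]

\begin{lem}\label{aff}
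We have $\|\delta\|_p\lesssim\|\DD f\|_p$ for $1<p<\infty$. Let $z=(x,t)$, $\ell=2^{-k}$, and $L(y,s):=\cP_kf(z)+\nabla_x\cP_kf(z)\cdot(y-x)$. Then, for each fixed $c>0$,
\[
\ell^{-n-2}\iint e^{-c\|z'-z\|/\ell}|f(z')-L(z')|\d z'\lesssim\ell\,\delta_k(z).
\]
\end{lem}
\begin{proof}
The first claim follows from the Fefferman--Stein and Littlewood--Paley inequalities. For the second, write $f=\cP_kf+\sum_{j\ge k}\Lambda_jf$. A term with $j\ge k$ contributes $O(\cM(\Lambda_jf)(z))$. For $j<k$, reproducing $\Lambda_jf$ by a Schwartz kernel gives
\[
(|\nabla_x^2\Lambda_jf|+|\partial_t\Lambda_jf|)(z')\lesssim4^j(1+2^j\|z'-z\|)^{n+2}\cM(\Lambda_jf)(z).
\]
By Taylor's formula, $\cP_kf-L$ therefore contributes $O\big(\sum_{j<k}4^{j-k}\cM(\Lambda_jf)(z)\big)$.
\end{proof}

\section{Square function estimates for the tangential operator}\label{kato}

In Sections \ref{kato}--\ref{sq} we assume that $A$ is smooth. The estimates do not depend on this quantitatively. Let $\Gamma_\parallel$ be the fundamental solution of $H$. For smooth $g$ whose derivatives grow at most polynomially, put
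\[
e^{-\tau H}g(x,t):=\int\Gamma_\parallel(x,t;y,t-\tau)g(y,t-\tau)\d y.
\]
Then $He^{-\tau H}g=e^{-\tau H}Hg=-\partial_\tau e^{-\tau H}g$ and $e^{-\tau H}1=1$.

Fix $\vartheta\in C^\infty([0,\infty))$, equal to $1$ near $0$ and to $0$ on $[1,\infty)$, such that
\begin{equation}\label{mom}
\int_0^\infty\vartheta'(\sigma)\sigma^{-1/2}\d\sigma=0.
\end{equation}
For $\xi=\xi(\sigma)\in C_0^\infty(0,\infty)$ we define
\[
U_\lambda^\xi g:=\frac1\lambda\int_0^\infty\xi(\tau/\lambda^2)e^{-\tau H}g\d\tau,\qquad V_\lambda g:=\int_0^\infty\vartheta(\tau/\lambda^2)e^{-\tau H}g\d\tau.
\]
Direct computation gives
\begin{align}
HU^\xi_\lambda g&=U^\xi_\lambda Hg=\lambda^{-2}U_\lambda^{\xi'}g,&\lambda\partial_\lambda U_\lambda^\xi g&=U_\lambda^{-\xi-2\sigma\xi'}g,\label{Urule}\\
HV_\lambda g&=V_\lambda Hg=g+\lambda^{-1}U_\lambda^{\vartheta'}g,&\partial_\lambda V_\lambda g&=U_\lambda^{-2\sigma\vartheta'}g,\label{Vrule}
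\end{align}
and Lemma \ref{ker} (ii) gives
\begin{equation}\label{Uker}
|U_\lambda^\xi g(z)|\lesssim\lambda^{-n-1}\iint e^{-c\|z-z'\|/\lambda}|g(z')|\d z'.
\end{equation}

We call $\beta$ \emph{admissible} if $\beta=\div_x\mathbf c$, where $[\mathbf c]\lesssim1$ in the sense of \eqref{bmo} and $\nabla_x\mathbf c$ is bounded with all its derivatives. The tangential divergence of any row or column of $A$ is admissible. In particular, so is $Hx_i$.

\begin{lem}\label{bound}
If $\beta$ is admissible, then $\int_0^{\lambda^2}|e^{-\tau H}\beta|\d\tau\lesssim\lambda$. Consequently $|U_\lambda^\xi\beta|\lesssim1$, $|V_\lambda\beta|\lesssim\lambda$, and $\fint_\Delta|\nabla_xV_\lambda\beta|^2\lesssim1$ whenever $\ell(\Delta)\gtrsim\lambda$.
\end{lem}
\begin{proof}
Let $\{\zeta_i\}$ be a partition of unity of $\R^n$, subordinate to cubes $Q_i$ of side $\lambda$ with bounded overlap. With $s=t-\tau$,
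\[
e^{-\tau H}\beta(x,t)=-\sum_i\int(\mathbf c(y,s)-\mathbf c_{Q_i}(s))\cdot\nabla_y\big(\zeta_i(y)\Gamma_\parallel(x,t;y,s)\big)\d y.
\]
By Lemma \ref{ker} (ii) and \eqref{cacc}, the $L^2$ average of $\nabla_y(\zeta_i\Gamma_\parallel)$ over $y\in Q_i$, $\lambda^2/4<\tau<\lambda^2$, is $O(\lambda^{-n-1}e^{-c\operatorname{dist}(x,Q_i)/\lambda})$. Hence $\int_{\lambda^2/4}^{\lambda^2}|e^{-\tau H}\beta|\d\tau\lesssim\lambda$, and we sum over dyadic scales. The gradient bound follows from \eqref{Vrule} and \eqref{cacc} on cubes of size $\lambda$.
\end{proof}

Let $\gamma_\lambda:=(U_\lambda^\xi Hx_i)_{i=1}^n$, so that $|\gamma_\lambda|\lesssim1$. Let $f\in C_0^\infty(\R^{n+1})$, let $\Delta$ be dyadic of size $2^{-k}$, and let $z\in\Delta$. With $L$ as in Lemma \ref{aff}, we have $U^\xi_\lambda HL=\gamma_\lambda\cdot\nabla_x\cP_kf(z)$ and $U^\xi_\lambda H(f-L)=\lambda^{-2}U_\lambda^{\xi'}(f-L)$. Thus \eqref{Uker} and Lemma \ref{aff} give the principal part approximation
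\begin{equation}\label{ppa}
|U_\lambda^\xi Hf(z')-\gamma_\lambda(z')\cdot\nabla_x\cP_kf(z)|\lesssim\delta_k(z)\qquad((\lambda,z')\in\cW_\Delta).
\end{equation}

\begin{prop}\label{carl}
If $\beta$ is admissible, then the sequence $[U^\xi\beta]_{\infty,\Delta}$ is Carleson.
\end{prop}
\begin{proof}
\emph{Step 1: test functions.} Fix a dyadic cube $\Delta$ of size $R$, and $\eps\in(0,1]$. Let $f_0:=V_{\eps R}\beta$ and $f:=\chi f_0$, where $\chi$ is a cut-off equal to $1$ on $2\Delta$ and supported in $4\Delta$. By Lemma \ref{bound}, with constants independent of $\eps$,
\begin{equation}\label{test}
|f_0|\lesssim\eps R,\qquad|Hf_0-\beta|\lesssim(\eps R)^{-1},\qquad\fint_{4\Delta}|\nabla_xf_0|^2+|\nabla_xf|^2\lesssim1.
\end{equation}
Let $r:=2q/(q+2)\in(1,2)$. By H\"older's inequality, the flux $\widetilde A_\parallel\nabla_xf_0+\mathbf c-\mathbf c_Q$ has bounded $L^r$ average on $4\Delta$. Therefore
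\[
(\partial_t-\Delta_x+R^{-2})f=\div_xG_1+R^{-1}G_0,\qquad\|G_0\|_r+\|G_1\|_r\lesssim_\eps|\Delta|^{1/r}.
\]
The Marcinkiewicz multiplier theorem gives $\|\DD f\|_r\lesssim_\eps|\Delta|^{1/r}$.

Now write
\[
U^\xi_\lambda\beta=U_\lambda^\xi Hf+\lambda^{-2}U_\lambda^{\xi'}(f_0-f)-U_\lambda^\xi(Hf_0-\beta).
\]
On $(0,2R]\times\overline\Delta$ the last two terms are $O_\eps(\lambda/R)$, by \eqref{Uker} and \eqref{test}. Let $\Delta'\subset\Delta$ be dyadic of size $2^{-k}$. By \eqref{ppa}, for every $z\in\Delta'$,
\begin{equation}\label{tb}
\sup_{\cW_{\Delta'}}\Big|U^\xi\beta-\gamma\cdot\fint_{\Delta'}\nabla_xf\Big|\lesssim_\eps\delta_k(z)+|(\mathbb E_k-\cP_k)\nabla_xf(z)|+\frac{2^{-k}}R=:\mathcal E_k(z).
\end{equation}
By Lemma \ref{aff} and \eqref{EP}, the function $\mathcal E:=(\sum_{2^{-k}\le R}\mathcal E_k^2)^{1/2}$ satisfies $\fint_\Delta\mathcal E^r\lesssim_\eps1$.

\emph{Step 2: the estimate for $\gamma$.} Let $e\in\R^n$ be a unit vector and take $\beta=H(e\cdot x)$. Then $U^\xi\beta=\gamma\cdot e$. With $\mathbf v:=e-\nabla_xf$, \eqref{tb} says that $|\gamma\cdot\fint_{\Delta'}\mathbf v|\lesssim_\eps\mathcal E_k(z)$ on $\cW_{\Delta'}$. By \eqref{test} and the divergence theorem, we can fix a structural $\eps$ such that
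\[
\fint_\Delta\mathbf v\cdot e\ge\frac34,\qquad\fint_\Delta|\mathbf v|^2\le C_0.
\]
Let $B_1$ be the union of the dyadic $\Delta'\subset\Delta$ with $\fint_{\Delta'}\mathbf v\cdot e<1/2$. Let $B_2$ be the union of those with $|\fint_{\Delta'}\mathbf v|>K:=6C_0$. Considering maximal cubes, we get
\[
\tfrac34|\Delta|\le\tfrac12|B_1|+(C_0|\Delta||\Delta\setminus B_1|)^{1/2},\qquad|B_2|\le\frac{|\Delta|}{36C_0}.
\]
The first inequality gives $|\Delta\setminus B_1|\ge|\Delta|/(16C_0)$. So $E:=\Delta\setminus(B_1\cup B_2)$ has measure $\gtrsim|\Delta|$.

Let $\gamma_{\Delta'}$ be the value of $\gamma$ at a point of $\cW_{\Delta'}$ where $|\gamma|$ is maximal. Put $a_{\Delta'}:=|\gamma_{\Delta'}|$ if the direction of $\gamma_{\Delta'}$ is within $1/(4K)$ of $e$, and $a_{\Delta'}:=0$ otherwise. If $\Delta'\subset\Delta$ contains a point $z\in E$, then
\[
a_{\Delta'}\le4\Big|\gamma_{\Delta'}\cdot\fint_{\Delta'}\mathbf v\Big|\lesssim\mathcal E_k(z).
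\]
Hence $\sum_{\Delta'\subset\Delta}a_{\Delta'}^21_{\Delta'}\lesssim\mathcal E^2$ on $E$. By Chebyshev's inequality and (T4), $a$ is Carleson. Finitely many vectors $e$ cover all directions, so $[\gamma]_{\infty,\Delta}$ is Carleson.

\emph{Step 3: general $\beta$.} Take $\eps=1$ in Step 1. By Step 2, (T2) and \eqref{test},
\[
\sum_{\Delta'\subset\Delta}[\gamma]_{\infty,\Delta'}^2\Big|\fint_{\Delta'}\nabla_xf\Big|^2|\Delta'|\lesssim\|\nabla_xf\|_2^2\lesssim|\Delta|.
\]
So by \eqref{tb}, $(\sum_{\Delta'\subset\Delta}[U^\xi\beta]^2_{\infty,\Delta'}1_{\Delta'})^{1/2}$ has bounded $L^r$ average on $\Delta$. We conclude by (T4).
\end{proof}

\begin{cor}\label{Lp}
For $f\in C_0^\infty(\R^{n+1})$ and $1<p<\infty$ we have $\|\cA([U^\xi Hf]_\infty)\|_p\lesssim\|\DD f\|_p$.
\end{cor}
\begin{proof}
For $\Delta$ of size $2^{-k}$ we have $\sup_\Delta|\nabla_x\cP_kf|\lesssim\inf_\Delta\cM(\nabla_xf)$. Combine \eqref{ppa} with Lemma \ref{aff}, Proposition \ref{carl} and (T2).
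\end{proof}

\section{The corrected extension}\label{corr}

Let
\[
\kappa:=\sum_{j=1}^n\partial_{x_j}A_{0j},\qquad\mathbf m:=(S_{00},2S_{01},\dots,2S_{0n}).
\]
Then $\kappa$ is admissible and $\mathbf m$ is bounded. Since $A$ is independent of $\lambda$,
\begin{equation}\label{split}
\cH u=Hu+\kappa\,\partial_\lambda u-\div(\mathbf m\,\partial_\lambda u),\qquad\cH^*\lambda=-\kappa.
\end{equation}
Identity \eqref{key} follows from
\[
H(\varphi\theta)=\varphi H\theta+\theta H\varphi-2S_\parallel\nabla_x\varphi\cdot\nabla_x\theta,\qquad(H+H^*)\varphi=-2\div_x(S_\parallel\nabla_x\varphi).
\]

Let $\widehat U$ and $\widehat V$ be the operators of Section \ref{kato} with $H^*$ in place of $H$. Our corrector is $\varphi(\lambda,\cdot):=\widehat V_\lambda\kappa$. By \eqref{Vrule} and Lemma \ref{bound},
\begin{equation}\label{phi}
H^*\varphi=\kappa+\lambda^{-1}\widehat U_\lambda^{\vartheta'}\kappa,\qquad|\varphi|\lesssim\lambda,\qquad|\partial_\lambda\varphi|+[\nabla_x\varphi]_{2,\Delta}\lesssim1.
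\end{equation}
Hardy's inequality gives
\[
\int_0^R|\varphi/\lambda|^2\frac{\d\lambda}\lambda\le\int_0^R|\partial_\lambda\varphi|^2\frac{\d\lambda}\lambda.
\]
Hence, by \eqref{Vrule} and Proposition \ref{carl}, the following sequence is Carleson:
\[
\mu_\Delta:=[\varphi/\lambda]_{2,\Delta}+[\widehat U^{\vartheta'}\kappa]_{\infty,\Delta}.
\]

Let $\beta=\beta(x,t)$ be bounded with all its derivatives, and let $\eta\in(0,1]$. We define
\begin{equation}\label{Z}
V(\lambda,\cdot):=V_{\eta\lambda}\beta,\qquad\theta:=\partial_\lambda V,\qquad Z:=V+\varphi\theta.
\end{equation}

\begin{prop}\label{main}
There is a finite set $\Xi\subset C_0^\infty(0,\infty)$, depending only on $\eta$, with the following property. Let $g_\Delta:=\max_{\xi\in\Xi}[U^\xi\beta]_{\infty,\Delta}$. Then $[\theta]_{\infty,\Delta}\le g_\Delta$, and for all $W\in C_0^\infty(\R^{n+2}_+)$,
\begin{equation}\label{bil}
\Big|\iiint(\cH Z-\beta)W\Big|\lesssim_\eta\sum_\Delta g_\Delta^*\big(\ell[\nabla W]_{2,\Delta}+\ell[\partial_\lambda W]_{\infty,\Delta}+\mu_\Delta[W]_{\infty,\Delta}\big)|\Delta|,
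\end{equation}
where $\ell=\ell(\Delta)$. If $\beta$ is admissible, then $[\nabla Z]_{2,\Delta}\lesssim_\eta1$, and $|Z|\lesssim\eta\lambda$ with a constant independent of $\eta$.
\end{prop}
\begin{proof}
Let $\vartheta_\eta(\sigma):=\vartheta(\sigma/\eta^2)$. Then $V$ is obtained from $V_\lambda\beta$ by replacing $\vartheta$ with $\vartheta_\eta$, which also satisfies \eqref{mom}. Put
\[
\xi_0(\sigma):=-\tfrac12\sigma^{-1/2}\int_0^\sigma\vartheta_\eta'(s)s^{-1/2}\d s,\qquad\xi_1:=-2\sigma\vartheta_\eta',
\]
and $\Xi:=\{\xi_0,\ \xi_1,\ \xi_1',\ \xi_1+2\sigma\xi_1'\}$. By \eqref{mom}, $\xi_0$ has compact support, and $-\xi_0-2\sigma\xi_0'=\vartheta_\eta'$. Thus \eqref{Urule} and \eqref{Vrule} give
\[
HV=\beta+\partial_\lambda U_\lambda^{\xi_0}\beta,\qquad\theta=U_\lambda^{\xi_1}\beta,\qquad|\theta|+\lambda|\partial_\lambda\theta|+\lambda^2|H\theta|\lesssim g_\Delta\ \text{ on }\cW_\Delta.
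\]
By \eqref{cacc} for $H$, applied at each fixed $\lambda$, we have $\ell[\nabla_x\theta]_{2,\Delta}\lesssim g_\Delta^*$. Together with \eqref{phi}, this yields
\begin{equation}\label{prod}
\ell^{-1}[\varphi\theta]_{\infty,\Delta}+[\partial_\lambda(\varphi\theta)]_{\infty,\Delta}+[\nabla_x(\varphi\theta)]_{2,\Delta}\lesssim g_\Delta^*.
\end{equation}
For admissible $\beta$, Lemma \ref{bound} gives $|V|\lesssim\eta\lambda$ and $|\theta|\lesssim\eta$, and also $g_\Delta+[\nabla_xV]_{2,\Delta}\lesssim_\eta1$. The last assertions of the proposition follow.

We now compute $\cH Z$. By \eqref{split}, \eqref{key} and \eqref{phi},
\begin{align*}
\cH V&=\beta+\partial_\lambda U_\lambda^{\xi_0}\beta+\kappa\theta-\div(\mathbf m\theta),\\
\cH(\varphi\theta)&=\varphi H\theta-\kappa\theta-\lambda^{-1}\theta\,\widehat U_\lambda^{\vartheta'}\kappa-2\div_x(\theta S_\parallel\nabla_x\varphi)\\
&\quad+\kappa\,\partial_\lambda(\varphi\theta)-\div(\mathbf m\,\partial_\lambda(\varphi\theta)).
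\end{align*}
The terms $\kappa\theta$ cancel. We obtain $\cH Z-\beta=\div\mathbf T+\mathcal R+\partial_\lambda(\kappa\varphi\theta)$, where
\[
\mathbf T:=\big(U_\lambda^{\xi_0}\beta,\,-2\theta S_\parallel\nabla_x\varphi\big)-\mathbf m\,\partial_\lambda Z,\qquad\mathcal R:=\varphi H\theta-\lambda^{-1}\theta\,\widehat U^{\vartheta'}_\lambda\kappa.
\]
We have $[\mathbf T]_{2,\Delta}\lesssim g^*_\Delta$, $\ell[\mathcal R]_{1,\Delta}\lesssim\mu_\Delta g_\Delta$ and $|\cW_\Delta|=\ell|\Delta|$. So these two terms satisfy \eqref{bil}.

For the remaining term we use the partition of unity. Fix $\Delta$ and put $\phi:=\varphi\theta\psi_\Delta$. Write $\kappa=\div_x\mathbf c$ with $\mathbf c:=(\widetilde A_{0j})_{j=1}^n$, where $\widetilde A$ is normalized on the support of $\psi_\Delta$. Since $\mathbf c$ is independent of $\lambda$, we can integrate by parts in $\lambda$, then in $x$, and then in $\lambda$ again:
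\[
\iiint\partial_\lambda(\kappa\phi)W=-\iiint\kappa\phi\,\partial_\lambda W=\iiint(\mathbf c\cdot\nabla_x\phi)\,\partial_\lambda W-\iiint\partial_\lambda\phi\,(\mathbf c\cdot\nabla_xW).
\]
The $L^2$ average of $\mathbf c$ over the support of $\psi_\Delta$ is bounded. By \eqref{prod}, the right-hand side is at most a constant times $g_\Delta^*\,\ell\,([\partial_\lambda W]^*_{\infty,\Delta}+[\nabla W]^*_{2,\Delta})|\Delta|$. Summing over $\Delta$ completes the proof.
\end{proof}

\section{A square function estimate for solutions}\label{sq}

Let $v$ and $h$ be smooth in $\R^{n+2}_+$, with $\cH v=h$. Put
\[
v_\Delta:=[v]_{\infty,\Delta},\qquad s_\Delta:=\ell[\nabla v]_{2,\Delta},\qquad h_\Delta:=\ell^2[h]_{\infty,\Delta}.
\]
Since $\cH\partial_\lambda v=\partial_\lambda h$, estimates \eqref{cacc} and \eqref{sup} give
\begin{equation}\label{loc}
s_\Delta\lesssim v_\Delta^*+h_\Delta^*,\qquad\ell[\partial_\lambda v]_{\infty,\Delta}\lesssim s_\Delta^*+h_\Delta^*.
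\end{equation}

\begin{prop}\label{SN}
There is a structural constant $K$ such that, for every dyadic cube $\Delta$,
\begin{equation}\label{SNloc}
\sum_{\Delta'\subset\Delta}s_{\Delta'}^2|\Delta'|\lesssim\iint_{K\Delta}\cN(v^*)^2+\Sigma(h^*)^2.
\end{equation}
Consequently, $\|\cA(s)\|_p\lesssim\|N_*v\|_p+\|\Sigma(h)\|_p$ for $2\le p<\infty$.
\end{prop}
\begin{proof}
Apply Proposition \ref{main} to $\cH^*$ with $\beta=\kappa$, and set $\rho:=\lambda+Z$. Fix a structural $\eta$ such that $\lambda/2\le\rho\le2\lambda$. By \eqref{split} we have $\cH^*\rho=\cH^*Z-\kappa$. Hence $|\iiint W\cH^*\rho|$ is bounded by the right-hand side of \eqref{bil}. Here $g^*$ and $\mu$ are Carleson, by Proposition \ref{carl}, and in particular bounded. Also $[\nabla\rho]_{2,\Delta'}\lesssim1$.

Let $\cS$ be the family of dyadic $\Delta'\subset\Delta$ with $\ell(\Delta')\ge\eps$, and let $\Psi:=\sum_{\Delta'\in\cS}\psi_{\Delta'}$. Let $\partial\cS$ consist of the cubes that have neighbors both in $\cS$ and outside $\cS$. Such a cube has size comparable to $\ell(\Delta)$ or to $\eps$, or else its distance to $\partial\Delta$ is at most a multiple of its size. Therefore $1_{\partial\cS}$ is a Carleson sequence, uniformly in $\eps$.

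From $\cH(v^2)=2vh-2S\nabla v\cdot\nabla v$ we get
\begin{align*}
2\iiint S\nabla v\cdot\nabla v\,\rho\Psi&=2\iiint vh\rho\Psi-\iiint v^2\Psi\,\cH^*\rho\\
&\quad-\iiint v^2\big(\rho\,\cH^*\Psi-2S\nabla\rho\cdot\nabla\Psi\big).
\end{align*}
To the second term on the right we apply \eqref{bil} with $W=v^2\Psi$, together with \eqref{loc}. In the third term we insert the partition of unity and write
\[
\iiint v^2\rho\psi_{\Delta'}\cH^*\Psi=\iiint\widetilde A^T\nabla\Psi\cdot\nabla(v^2\rho\psi_{\Delta'})-v^2\rho\psi_{\Delta'}\partial_t\Psi.
\]
Only cubes in $\partial\cS$ contribute, and by \eqref{loc} each contributes $O((v^*_{\Delta'}+h^*_{\Delta'})^2|\Delta'|)$. On $\partial\cS$ we also bound $s$ and $s^*$ by \eqref{loc}. Suppressing the index $\Delta'$, we arrive at
\begin{align*}
\sum_{\cS}s^2|\Delta'|&\lesssim\sum_{\cS\setminus\partial\cS}g^*vs^*|\Delta'|+\sum_{\cS\cup\partial\cS}\big(vh^*+g^*\mu v^2\big)|\Delta'|\\
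&\quad+\sum_{\partial\cS}(v^*+h^*)^2|\Delta'|.
\end{align*}
In the first sum, $s^*$ involves only cubes in $\cS$. Since $\cS$ is finite, we can use Young's inequality and absorb. This leaves
\[
\sum_\cS s^2|\Delta'|\lesssim\sum_{\cS\cup\partial\cS}\Big((g^*+\mu+1_{\partial\cS})^2(v^*)^2+vh^*+(h^*)^2\Big)|\Delta'|.
\]
Now (T2) with $p=2$ gives \eqref{SNloc} as $\eps\to0$.

For $p=2$ the last claim follows by summing over large cubes. For $p>2$ it follows from (T1), (T3) and $\mathcal C(s)^2\lesssim\cM(\cN(v^*)^2+\Sigma(h^*)^2)$.
\end{proof}

In particular, every solution with $|u|\le1$ satisfies the Carleson measure estimate
\begin{equation}\label{CME}
\iiint_{T_r(z)}|\nabla u|^2\lambda\d\lambda\d x\d t\lesssim|\Delta_r(z)|.
\end{equation}

\section{Proof of Theorem \ref{thmD}}\label{pfD}

Until the last paragraph of this section we assume that $A$ is smooth. Then $\omega$ has a density $k$. Let $\Delta_0$ be as in the theorem and let $P$ be the pole. For $\Delta=\Delta_r(z)$ we abbreviate $\omega_\Delta:=\omega^{Y_r^+(z)}$.

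\subsection{Change of pole}

\begin{lem}\label{pole}
If $\Delta\subset\Delta_0$ is a parabolic cube and $E\subset\Delta$ is a Borel set, then $\omega(\Delta)\,\omega_\Delta(E)\lesssim\omega(E)$.
\end{lem}
\begin{proof}
Let $\Delta=\Delta_r(z)$, $z=(x,t)$. The function $g:=G(P;\cdot)$ solves the adjoint equation at times earlier than $P$. Put $M(\rho):=\sup_{T_\rho(z)}g$ and $Y_\rho^+:=Y_\rho^+(z)$. Following \cite{FS}, we first prove that
\begin{equation}\label{back}
M(s)\lesssim g(Y_s^+)\qquad(0<s\le4R).
\end{equation}
Harnack's inequality gives a structural $\nu$ such that $g(Y_\rho^+)\lesssim(\rho/s)^\nu g(Y_s^+)$ for $s\le\rho\le4R$. Choose $\rho\in[s,4R]$ maximizing $\rho^{-\nu}M(\rho)$. It suffices to show that $M(\rho)\lesssim g(Y_\rho^+)$. Let $K$ be a large structural constant.

If $K\rho>4R$, then $M(\rho)\lesssim R^{-n-1}\lesssim g(Y_\rho^+)$, by Lemma \ref{ker} (ii), (iii) and Harnack's inequality.

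If $K\rho\le4R$, then $M(K\rho)\le K^\nu M(\rho)$. Let $m$ be the supremum of $g$ over the slice of $T_{K\rho}(z)$ at time $t+3\rho^2$. The maximum principle in the earlier part of $T_{K\rho}(z)$, together with the adjoint version of Lemma \ref{ker} (i), gives
\[
M(\rho)\le m+Ce^{-cK}K^\nu M(\rho).
\]
We fix $K$ so that this implies $M(\rho)\le2m$. The adjoint version of Lemma \ref{bdry} (iii) at scale $\rho$, and Harnack's inequality, give $m\lesssim g(Y_\rho^+)$. This proves \eqref{back}.

Let $\zeta\ge0$ be a cut-off equal to $1$ on $\{0\}\times\Delta$ and supported in $(-r,r)\times2\Delta$. Green's formula, Lemma \ref{bdry} (ii), \eqref{back} and Harnack's inequality give
\begin{align*}
\omega(\Delta)\le\iint\zeta\d\omega&=-\iiint_{\R^{n+2}_+}g\,\partial_t\zeta+\widetilde A\nabla\zeta\cdot\nabla g\\
&\lesssim r^{n+1}M(4r)\lesssim r^{n+1}G(P;Y_{2r}^+).
\end{align*}
Let $C$ be the parabolic cube of size $r$ in $\R^{n+2}$ centered at $Y_{2r}^+$. On $\partial C$ we have $r^{n+1}G(\cdot\,;Y_{2r}^+)\lesssim1$ by Lemma \ref{ker} (ii), and $\omega^{(\cdot)}(E)\gtrsim\omega_\Delta(E)$ by Harnack's inequality. The maximum principle outside $C$ yields $r^{n+1}G(P;Y_{2r}^+)\,\omega_\Delta(E)\lesssim\omega(E)$.
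\end{proof}

If $\Delta'$ is a dyadic child of $\Delta$, then $\omega_\Delta(\Delta')\gtrsim1$ by \eqref{nondeg} and Harnack's inequality. Hence Lemma \ref{pole} gives the doubling property $\omega(\Delta')\gtrsim\omega(\Delta)$.

\subsection{A packing estimate}

\begin{lem}\label{pack}
Let $\Delta$ be dyadic, and let $E_{\Delta'}\subset\Delta'$ be pairwise disjoint Borel sets, indexed by dyadic cubes $\Delta'\subset\Delta$. Then
\[
\sum_{\Delta'}\omega_{\Delta'}(E_{\Delta'})^2|\Delta'|\lesssim|\Delta|.
\]
\end{lem}
\begin{proof}
We may assume that the family is finite. Let $u_{\Delta'}:=\omega^{(\cdot)}(E_{\Delta'})$. For every choice of signs we have $|\sum\pm u_{\Delta'}|\le1$. Averaging \eqref{CME} over the signs gives
\[
\sum_{\Delta'}\iiint_T|\nabla u_{\Delta'}|^2\lambda\lesssim|\Delta|,\qquad T:=(0,3\ell(\Delta))\times3\Delta.
\]
Fix $\Delta'=\Delta_r(x,t)$. Let $\zeta\ge0$ be a bump function with integral $1$, adapted to the ball $B:=B((r,x),r/4)$. Put $m(s):=\int u_{\Delta'}(X,s)\zeta(X)\d X$. Then $m(t-r^2)=0$, since the boundary data vanish up to that time. Harnack's inequality gives $m(t+2r^2)\gtrsim\omega_{\Delta'}(E_{\Delta'})$. Since $m'=-\int\widetilde A\nabla u_{\Delta'}\cdot\nabla\zeta\d X$, the Cauchy--Schwarz inequality shows that
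\[
\omega_{\Delta'}(E_{\Delta'})^2|\Delta'|\lesssim\iiint_{B\times(t-r^2,t+2r^2)}|\nabla u_{\Delta'}|^2\lambda.
\]
The domain of integration lies in $T$, and the lemma follows.
\end{proof}

\subsection{Conclusion of the proof}
Let $\Delta\subset\Delta_0$. After a translation and a dilation we may assume that $\Delta$ is dyadic. Write $\Theta(\Delta'):=\omega(\Delta')/|\Delta'|$.

For dyadic $\Delta'\subset\Delta$, let $\mathcal L(\Delta')$ be the family of maximal dyadic $\Delta''\subset\Delta'$ with $\Theta(\Delta'')<\tau\Theta(\Delta')$, where $0<\tau<1$. Their union has $\omega$-measure at most $\tau\omega(\Delta')$. By Lemma \ref{pole} it has $\omega_{\Delta'}$-measure $O(\tau)$. By \eqref{nondeg} we can therefore fix a structural $\tau$ such that
\[
\omega_{\Delta'}(E_{\Delta'})\gtrsim1,\qquad E_{\Delta'}:=\Delta'\setminus\bigcup\mathcal L(\Delta').
\]
Let $\mathcal G_0:=\{\Delta\}$ and $\mathcal G_{j+1}:=\bigcup_{\Delta'\in\mathcal G_j}\mathcal L(\Delta')$, and let $\Omega_j$ be the union of the cubes in $\mathcal G_j$. The sets $E_{\Delta'}$, $\Delta'\in\bigcup_j\mathcal G_j$, are pairwise disjoint. Lemma \ref{pack} gives $\sum_j|\Omega_j|\lesssim|\Delta|$. As the sets $\Omega_j$ decrease, $|\Omega_J|\le|\Delta|/4$ for a structural $J$.

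By maximality and doubling, $\Theta(\Delta'')\ge c\tau\Theta(\Delta')$ for $\Delta''\in\mathcal L(\Delta')$. Hence $k\ge(c\tau)^J\Theta(\Delta)$ almost everywhere on $\Delta\setminus\Omega_J$. It follows that
\[
E\subset\Delta,\quad|E|\ge\tfrac12|\Delta|\quad\Longrightarrow\quad\omega(E)\ge\tfrac14(c\tau)^J\omega(\Delta).
\]
This is the $A_\infty$ condition on $\Delta_0$. It implies \eqref{RH} for some $p_0\ge2$, see \cite[Ch.~V, \S5]{St}. The bound $\omega(\Delta_0)\gtrsim1$ follows from \eqref{nondeg} and Harnack's inequality.

To prove $(D)_p$, let $f\ge0$ and consider a point of $(r,2r)\times\Delta_r(z)$. Decompose $f=\sum_{j\ge3}f_j$, where $f_3$ is the restriction of $f$ to $\Delta_{8r}(z)$ and $f_j$, $j>3$, is its restriction to $\Delta_{2^jr}(z)\setminus\Delta_{2^{j-1}r}(z)$. By Lemma \ref{bdry} and Harnack's inequality, the solution with data $f_j$ is bounded at our point by $C2^{-j\alpha}$ times its value at $Y^+_{10\cdot2^jr}(z)$. By \eqref{RH} with $\Delta=\Delta_0=\Delta_{2^jr}(z)$, this value is $O\big((\fint_{\Delta_{2^jr}(z)}f^{p_0})^{1/p_0}\big)$. Hence $N_*u_f\lesssim\cM(f^{p_0})^{1/p_0}$, which gives $(D)_p$ for $p>p_0$.

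Finally, let $A$ be general and apply the above to $A_j$. By Lemma \ref{cdp} and Fatou's lemma, $(D)_p$ passes to the limit. For a fixed pole, $(D)_p$ shows that the densities $k_j$ are bounded in $L^{p'}(\R^{n+1})$. They therefore converge weakly to a density $k$ of $\omega$. Both \eqref{RH} and $\omega(\Delta_0)\gtrsim1$ are preserved under this convergence. \qed

\section{Proof of Theorem \ref{thmR}}\label{pfR}

Fix $f\in C_0^\infty(\R^{n+1})$, and let $u:=u_f$ and $f_\Delta:=\fint_\Delta f$.

\subsection{Reduction by duality}
Put $o_\Delta:=\ell^{-1}[u-f_\Delta]_{1,\Delta}$ and $f^\sharp:=\delta+\cM(\nabla_xf)$. By Lemma \ref{aff}, $\|f^\sharp\|_p\lesssim\|\DD f\|_p$. The same lemma shows that if $\Delta$ has size $2^{-k}$, $z\in\Delta$, and $\Delta'$ is a neighbor of $\Delta$, then
\begin{equation}\label{sharp}
|f_{\Delta'}-\cP_kf(z)|\lesssim2^{-k}f^\sharp(z).
\end{equation}
By \eqref{cacc} and Lemma \ref{moser} (i), applied to $u-f_\Delta$, we get $[\nabla u]_{2,\Delta}\lesssim o_\Delta^*+\inf_\Delta f^\sharp$. So it suffices to prove that
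\[
\|\cN(o1_{\mathcal F})\|_p\lesssim\|\DD f\|_p
\]
for every finite family $\mathcal F$ of dyadic cubes.

Choose disjoint sets $E_\Delta\subset\Delta$, $\Delta\in\mathcal F$, and $b\ge0$ with $\|b\|_{p'}=1$, such that
\[
\|\cN(o1_{\mathcal F})\|_p=\sum_{\mathcal F}o_\Delta a_\Delta|\Delta|,\qquad a_\Delta:=\frac1{|\Delta|}\iint_{E_\Delta}b.
\]
Choose smooth $\sigma_\Delta$, supported in the interior of $\cW_\Delta$, with $|\sigma_\Delta|\le1$ and $\fint_{\cW_\Delta}(u-f_\Delta)\sigma_\Delta\ge\frac12\ell\,o_\Delta$. Set $h:=\sum_{\mathcal F}a_\Delta\ell^{-2}\sigma_\Delta$. Then $h_\Delta\le a_\Delta$, and with $u_j:=u_{f,j}$ as in Lemma \ref{cdp},
\begin{equation}\label{dual}
\|\cN(o1_{\mathcal F})\|_p\le2\lim_{j\to\infty}\sum_{\mathcal F}\iiint_{\cW_\Delta}(u_j-f_\Delta)h.
\end{equation}
Finally, let $\bar a:=\sum_{\mathcal F}a_\Delta\chi_\Delta$, where $\chi_\Delta$ is continuous and $1_{4\Delta}\le\chi_\Delta\le1_{8\Delta}$. For $\phi\ge0$ we have $\iint\bar a\phi\lesssim\iint b\,\cM\phi$. Hence $\|\Sigma(h)\|_{p'}\le\|\bar a\|_{p'}\lesssim1$.

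\subsection{The estimate for smooth coefficients}
In this subsection we work with $A_j$ and drop the index $j$. Let $w$ be the solution of the adjoint Dirichlet problem with data $\bar a$. We claim that
\begin{equation}\label{claim}
\Big|\sum_{\mathcal F}\iiint_{\cW_\Delta}(u-f_\Delta)h\Big|\lesssim\|\DD f\|_p\,(1+\|N_*w\|_{p'}).
\end{equation}

Let $Z$ be given by \eqref{Z} with $\beta=Hf$ and $\eta=1$. By Corollary \ref{Lp}, the sequence $g$ in Proposition \ref{main} satisfies $\|\cA(g^*)\|_p\lesssim\|\DD f\|_p$. By \eqref{Vrule},
\[
F:=f-Z=-\lambda^{-1}U_\lambda^{\vartheta'}f-\varphi\theta,\qquad-\lambda^{-1}U_\lambda^{\vartheta'}1=1.
\]
So \eqref{Uker}, Lemma \ref{aff} and \eqref{sharp} give $[F-f_\Delta]_{\infty,\Delta}\lesssim\ell\inf_\Delta(f^\sharp+\cA(g))$. Therefore
\[
\Big|\sum_{\mathcal F}\iiint_{\cW_\Delta}(F-f_\Delta)h\Big|\lesssim\iint b\,(f^\sharp+\cA(g))\lesssim\|\DD f\|_p,
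\]
and it remains to estimate $\iiint(u-F)h$.

Let $v$ be the adjoint Green potential of $h$. The potential of $\ell^{-2}\sigma_\Delta$ is bounded by $1$, because $\cW_\Delta$ has length $\ell^2$ in time. The adjoint solution with data $\chi_\Delta$ is $\gtrsim1$ on $\cW_\Delta$, by Lemma \ref{bdry} (i) and Harnack's inequality. We apply the maximum principle outside $\cW_\Delta$ and sum over $\mathcal F$. This gives $|v|\lesssim w$. By Proposition \ref{SN} for $\cH^*$, since $p'\ge2$,
\begin{equation}\label{vest}
\|N_*v\|_{p'}+\|\cA(s)\|_{p'}\lesssim1+\|N_*w\|_{p'}.
\end{equation}

By \eqref{split} we have $\cH f=\beta$, and so $\cH(u-F)=\cH Z-\beta$. Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put
\[
\Psi_i:=(1-\chi(i\lambda))\,\chi(\lambda/i)\,\chi(|x|/i)\,\chi(|t|/i^2).
\]
Then
\begin{equation}\label{green}
\iiint(u-F)\big(h\Psi_i+v\,\cH^*\Psi_i-2S\nabla v\cdot\nabla\Psi_i\big)=\iiint(\cH Z-\beta)\,v\Psi_i.
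\end{equation}
We claim that the left-hand side tends to $\iiint(u-F)h$ as $i\to\infty$. For this we may use constants that depend on $j$, $f$ and $h$. The function $u-F$ is $O(\min\{\lambda,1\})$ and vanishes for early times, while $v$ vanishes for late times. On bounded time intervals, $|v|/\lambda+|\nabla v|$ is bounded and decays exponentially in $X$, by Lemma \ref{ker} (ii) and classical gradient estimates. So the layer $\lambda\sim1/i$ contributes $O(1/i)$, and the distant region contributes $o(1)$.

To the right-hand side of \eqref{green} we apply \eqref{bil} and \eqref{loc}. Note that $\sum_\Delta\ell[\nabla\Psi_i]_{\infty,\Delta}1_\Delta\lesssim1$. Uniformly in $i$, we obtain the bound
\[
\iint\cA(g^*)\big(\cA(s^*)+\Sigma(h^*)+\cA(\mu v)+\cN(v)\big).
\]
H\"older's inequality, (T1), (T2) and \eqref{vest} now prove \eqref{claim}.

\subsection{Passing to the limit}
Let $w_j$ and $w$ be the adjoint solutions with data $\bar a$ for $A_j$ and $A$. Fix a point $P$ later than the support of $\bar a$. By Lemma \ref{ker} (iii) and Harnack's inequality, $\Gamma_j(P;\cdot)$ is bounded below on this support, uniformly in $j$. The maximum principle and Lemma \ref{ker} (ii) give
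\[
w_j(\lambda,z)\le C(1+\lambda+\|z\|)^{-n-1},
\]
with $C$ independent of $j$. With Lemma \ref{cdp}, this shows that $w_j\to w$ uniformly and that $N_*w_j(z)\le C(1+\|z\|)^{-n-1}$. This majorant is in $L^{p'}$, since $(n+1)p'>n+2$. By dominated convergence and $(D)_{p'}$ for $\cH^*$,
\[
\lim_{j\to\infty}\|N_*w_j\|_{p'}=\|N_*w\|_{p'}\lesssim\|\bar a\|_{p'}\lesssim1.
\]
Here the constant also depends on the constant in $(D)_{p'}$. Combining this with \eqref{dual} and \eqref{claim} proves $(R)_p$. The last assertion of the theorem follows from Theorem \ref{thmD} for $\cH^*$. \qed

\section{Proof of Theorem \ref{thmS}}\label{pfS}

If $b=\div_x\mathbf c$ with $\mathbf c\in\BMO$, take $S=I$, $D_\parallel=0$ and $D_{0j}=-D_{j0}=\mathbf c_j$. Then Theorem \ref{thmD} applies.

Conversely, assume $(D)_p$ for $\cH$ and $\cH^*$. Implicit constants now depend on $n$, $p$ and $K$. Let $B$ and $B'$ be independent Brownian motions with generators $\Delta_x$ and $\partial_\lambda^2$, started at $x$ and $0$. Put $J_s:=\int_0^sb(B_\sigma)\d\sigma$, and let $T$ be the first zero of $r+B'_s-J_s$. Then
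\[
u_f(r,x,t)=\mathbf E\big[f(B_T,t-T);\,T<\infty\big].
\]
By $(D)_p$ this is $O(r^{-(n+2)/p}\|f\|_p)$. Letting $f$ approximate the indicator of $\{|y-x|\le r\}\times[t-\eps r^2,t]$, we get
\[
\mathbf P(T\le\eps r^2,\ |B_T-x|\le r)\lesssim\eps^{1/p}.
\]
Outside an event of probability $O(\eps)$, both $|B_s-x|$ and $|B_s'|$ stay below $r$ for $s\le\eps r^2$. Hence $\mathbf P(\sup_{s\le\eps r^2}J_s\ge2r)\lesssim\eps^{1/p}$. The hypothesis on $\cH^*$ gives the same bound for $-J$. Fix $\eps$ such that
\[
\mathbf P\Big(\sup_{s\le\eps r^2}|J_s|\ge2r\Big)\le\frac12\qquad\text{for all }x\text{ and }r.
\]
By the strong Markov property, the probability of reaching the level $2ir$ in this time is at most $2^{-i}$. Therefore $\mathbf EJ_s^2\lesssim s$ for all $x$ and $s$.

The function $w(x,s):=\mathbf EJ_s$ solves $\partial_sw-\Delta_xw=b$ and satisfies $|w|\lesssim s^{1/2}$. The process $J_s+w(B_s,r^2-s)$, $s\le r^2$, is a martingale, and It\^o's isometry gives
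\[
2\int_0^{r^2}e^{s\Delta_x}\big(|\nabla_xw(\cdot,r^2-s)|^2\big)(x)\d s\le\mathbf EJ_{r^2}^2\lesssim r^2.
\]
It follows that $\mathbf c_r:=-\fint_0^{r^2/2}\nabla_xw(\cdot,s)\d s$ has bounded $L^2$ average on every cube $Q$ of side $r$. Averaging the equation for $w$ over $(0,r^2/2)$ gives $b=\div_x\mathbf c_r+O(1/r)$. We use the energy inequality for $\mathbf c_r1_{3Q}$, and the decay of the heat kernel for the rest of $\mathbf c_r$, to obtain
\[
\int_0^{r^2}\int_Q|e^{s\Delta_x}b|^2\d x\d s\lesssim|Q|.
\]
By \cite[Thm.~1]{KT}, this bound for all cubes $Q$ implies that $b=\div_x\mathbf c$ with $\|\mathbf c\|_{\BMO}\lesssim1$. \qed

\begin{thebibliography}{99}
\bibitem{AN} A.~Ataei and K.~Nystr\"om, \emph{The Kato square root problem for parabolic operators with an anti-symmetric part in BMO}, Nonlinear Anal. (2025); arXiv:2210.01663.
\bibitem{AEN1} P.~Auscher, M.~Egert and K.~Nystr\"om, \emph{The Dirichlet problem for second order parabolic operators in divergence form}, J. \'Ec. polytech. Math. 5 (2018).
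\bibitem{AEN} P.~Auscher, M.~Egert and K.~Nystr\"om, \emph{$L^2$ well-posedness of boundary value problems for parabolic systems with measurable coefficients}, J. Eur. Math. Soc. 22 (2020).
\bibitem{AHLMcT} P.~Auscher, S.~Hofmann, M.~Lacey, A.~McIntosh and Ph.~Tchamitchian, \emph{The solution of the Kato square root problem for second order elliptic operators on $\R^n$}, Ann. of Math. 156 (2002).
\bibitem{CV} W.~Cohn and I.~Verbitsky, \emph{Factorization of tent spaces and Hankel operators}, J. Funct. Anal. 175 (2000).
\bibitem{CMS} R.~Coifman, Y.~Meyer and E.~Stein, \emph{Some new function spaces and their applications to harmonic analysis}, J. Funct. Anal. 62 (1985).
\bibitem{DPP} M.~Dindo\v s, S.~Petermichl and J.~Pipher, \emph{BMO solvability and the $A_\infty$ condition for second order parabolic operators}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017).
\bibitem{DPU} M.~Dindo\v s, J.~Pipher and M.~Ulmer, \emph{The $L^p$ regularity problem for parabolic operators with transversally independent coefficients}, arXiv:2509.06627.
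\bibitem{DL} R.~DiPerna and P.-L.~Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989).
\bibitem{Do} J.~Dorronsoro, \emph{A characterization of potential spaces}, Proc. Amer. Math. Soc. 95 (1985).
\bibitem{EH} L.~Escauriaza and S.~Hofmann, \emph{Kato square root problem with unbounded leading coefficients}, Proc. Amer. Math. Soc. 146 (2018).
\bibitem{FS} E.~Fabes and M.~Safonov, \emph{Behavior near the boundary of positive solutions of second order parabolic equations}, J. Fourier Anal. Appl. 3 (1997).
\bibitem{GMT} J.~Garnett, M.~Mourgoglou and X.~Tolsa, \emph{Uniform rectifiability from Carleson measure estimates and $\eps$-approximability of bounded harmonic functions}, Duke Math. J. 167 (2018).
\bibitem{HKMP1} S.~Hofmann, C.~Kenig, S.~Mayboroda and J.~Pipher, \emph{Square function/non-tangential maximal function estimates and the Dirichlet problem for non-symmetric elliptic operators}, J. Amer. Math. Soc. 28 (2015).
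\bibitem{HKMP2} S.~Hofmann, C.~Kenig, S.~Mayboroda and J.~Pipher, \emph{The regularity problem for second order elliptic operators with complex-valued bounded measurable coefficients}, Math. Ann. 361 (2015).
\bibitem{HLMP} S.~Hofmann, L.~Li, S.~Mayboroda and J.~Pipher, \emph{The Dirichlet problem for elliptic operators having a BMO anti-symmetric part}, Math. Ann. 382 (2022).
\bibitem{KKiPT} C.~Kenig, B.~Kirchheim, J.~Pipher and T.~Toro, \emph{Square functions and the $A_\infty$ property of elliptic measures}, J. Geom. Anal. 26 (2016).
\bibitem{KKPT} C.~Kenig, H.~Koch, J.~Pipher and T.~Toro, \emph{A new approach to absolute continuity of elliptic measure, with applications to non-symmetric equations}, Adv. Math. 153 (2000).
\bibitem{KP} C.~Kenig and J.~Pipher, \emph{The Neumann problem for elliptic equations with nonsmooth coefficients: part II}, Duke Math. J. 81 (1995).
\bibitem{KT} H.~Koch and D.~Tataru, \emph{Well-posedness for the Navier--Stokes equations}, Adv. Math. 157 (2001).
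\bibitem{LSU} O.~Ladyzhenskaya, V.~Solonnikov and N.~Ural'tseva, \emph{Linear and quasilinear equations of parabolic type}, Amer. Math. Soc., 1968.
\bibitem{Mo} J.~Moser, \emph{On a pointwise estimate for parabolic differential equations}, Comm. Pure Appl. Math. 24 (1971).
\bibitem{M} M.~Mourgoglou, \emph{On the $L^p$-Neumann problem for divergence form elliptic equations in the upper half-space}, arXiv:2611.24808.
\bibitem{N} K.~Nystr\"om, \emph{A counterexample to the global $L^2$ Dirichlet estimate for parabolic equations with symmetric coefficients}, arXiv:2612.14813.
\bibitem{PPU} M.~Pasquariello, J.~Pipher and M.~Ulmer, \emph{The $L^p$ regularity problem for elliptic operators with transversally independent coefficients and BMO antisymmetric part}, arXiv:2611.41677.
\bibitem{QX} Z.~Qian and G.~Xi, \emph{Parabolic equations with singular divergence-free drift vector fields}, J. Lond. Math. Soc. 100 (2019).
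\bibitem{SC} L.~Saloff-Coste, \emph{Aspects of Sobolev-type inequalities}, Cambridge Univ. Press, 2002.
\bibitem{SSSZ} G.~Seregin, L.~Silvestre, V.~\v Sver\'ak and A.~Zlato\v s, \emph{On divergence-free drifts}, J. Differential Equations 252 (2012).
\bibitem{St} E.~Stein, \emph{Harmonic analysis}, Princeton Univ. Press, 1993.
\end{thebibliography}
\end{document}
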